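\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{bigprop}[bigthm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\newcommand{\wX}{{\widetilde{X}}}
\newcommand{\vph}{\varphi}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^{\mathrm{c}}}

\title{An elementary proof of Pan's theorem on Demailly--Lelong numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

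\begin{document}

\begin{abstract}
Pan expressed the Demailly--Lelong number of a plurisubharmonic function on a locally irreducible complex space as an intersection number on a log-resolution, and bounded it by a constant multiple of the slope. We give a short proof of both statements. The formula comes from integrating by parts against a cut-off function. The bound comes from the maximum principle and the sub-mean value inequality in thin tubes. No regularization theorem and no K\"ahler form is needed.
\end{abstract}

\maketitle

\section*{Introduction}

On a complex manifold, the Lelong number of a plurisubharmonic (psh) function is both a growth rate and a mass \cite[Ch.~III]{Dem12}. At a singular point of a complex space, these two descriptions give different invariants. This note is about an elementary way of relating them.

\smallskip
Let $X$ be a reduced, locally irreducible complex space of dimension $n \geq 1$, and let $x \in X$. Choose generators $f_1, \dots, f_N$ of the maximal ideal $\fm_{X,x}$ and put $\psi_x = (\sum_k |f_k|^2)^{1/2}$. For a psh germ $\vph$ at $x$, the growth rate is the \emph{slope} \cite{Dem85}
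\[
    s(\vph,x) = \sup \{ \gamma \geq 0 \mid \vph \leq \gamma \log \psi_x + O(1) \},
\]
and the mass is the \emph{Demailly--Lelong number} \cite{Dem82}
\[
    \nu(\vph,x) = \lim_{r \to 0} \int_{\{\psi_x < r\}} \ddc \vph \wedge (\ddc \log \psi_x)^{n-1}.
\]
They satisfy
\begin{equation}\label{eq:easy}
    \mult(X,x) \cdot s(\vph,x) \leq \nu(\vph,x),
\end{equation}
where the positive integer $\mult(X,x)$ is the multiplicity (see \cite[Rmk.~A.5]{BBEGZ} or Remark~\ref{rmk:easy} below).

\smallskip
Fix a log-resolution $\pi: \wX \to X$ of $\fm_{X,x}$. Thus $\pi$ is a proper modification, $\wX$ is smooth, and $\fm_{X,x} \cdot \CO_{\wX} = \CO_{\wX}(-E)$, where $E = \sum_{i \in I} m_i E_i$ has simple normal crossing (SNC) support $\pi^{-1}(x)$. Berman--Boucksom--Eyssidieux--Guedj--Zeriahi \cite[Rmk.~A.5]{BBEGZ} conjectured a formula for $\nu(\vph,x)$ on $\wX$, which would reverse \eqref{eq:easy} up to a constant. Pan proved their conjecture, and our aim is a simpler proof of his result.

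\begin{bigthm}[{\cite{Pan}}]\label{thm:A}
Let $X$, $x$ and $\pi$ be as above. For a psh germ $\vph$ at $x$, write $\ddc (\vph \circ \pi) = \sum_i a_i [E_i] + R$, where $R$ has generic Lelong number zero along every $E_i$, and put $D = \sum_i a_i E_i$. Then
\begin{equation}\label{eq:formula}
    \nu(\vph,x) = (D \cdot (-E)^{n-1}).
\end{equation}
Moreover, for some $C_x \geq 1$ which does not depend on $\vph$,
\begin{equation}\label{eq:comparison}
    \nu(\vph,x) \leq C_x \cdot \mult(X,x) \cdot s(\vph,x).
\end{equation}
\end{bigthm}

Together, \eqref{eq:easy} and \eqref{eq:comparison} give:

\begin{bigcor}[{\cite{Pan}}]
The numbers $s(\vph,x)$ and $\nu(\vph,x)$ vanish for the same psh germs $\vph$.
\end{bigcor}

The proof in \cite[Sec.~1.2]{Pan} has two parts. For \eqref{eq:formula}, it follows Pan--Trusiani \cite[Prop.~4.2]{PT}: the function $\vph$ is smoothed by a theorem of Forn{\ae}ss--Narasimhan \cite{FN}, each factor $\ddc \log \psi_x$ is regularized separately, and $n+1$ successive limits are taken. Here we move $\ddc$ onto a cut-off function. The resulting integral is supported away from $x$, so it can be pulled back to $\wX$ as it stands.

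For \eqref{eq:comparison}, the main point is that the numbers $a_i$ are mutually comparable. This psh version of Izumi's theorem \cite{Izu} is \cite[Lem.~A.4]{BBEGZ}. The proof there, reproduced in \cite{Pan}, uses Demailly's regularization theorem \cite{Dem92}, and hence Ohsawa--Takegoshi extension, to show that the classes $-D_{|E_i}$ are pseudoeffective. It then intersects them with powers of a K\"ahler form, following \cite[Sec.~6.1]{BFJ}. We obtain the estimate from the maximum principle and the sub-mean value inequality, on an arbitrary complex manifold:

\begin{bigprop}\label{prop:C}
Let $\bigcup_{i \in I} E_i$ be a compact connected SNC divisor in a complex manifold $Y$. There is a constant $A$ such that, for every psh function $u$ on any neighborhood of this divisor, the generic Lelong numbers $a_i$ of $u$ along $E_i$ satisfy $a_j \leq A a_i$ for all $i,j \in I$.
\end{bigprop}

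The idea is as follows. Let $M(r)$ be the supremum of $u$ on the tube of radius $r$ around $E_i$. Near a point where $E_j$ crosses $E_i$, the maximum principle gives $u \leq M(r) - a_j$ in this tube. Averaging spreads a fixed fraction of this gain along all of $E_i$, so that $M(cr) \leq M(r) - c a_j$ for a fixed $c \in (0,1)$. By iteration, $u$ has a logarithmic pole along $E_i$ of weight at least a fixed multiple of $a_j$.

Spreading a bound along a chain of balls, as in the two-constants theorem, and iterating a gain over scales are classical devices of potential theory. We do not know of an earlier use of them for this estimate. The passage from adjacent components to all components, and the description of the slope by the ratios $a_i/m_i$, are taken from \cite{BFJ, BBEGZ}; both are proved below.

\subsection*{Organization of the article}
\begin{itemize}
    \item Section~\ref{sec:main} fixes the conventions and proves Proposition~\ref{prop:C} and Theorem~\ref{thm:A}.
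    \item Section~\ref{sec:rmk} comments on the hypotheses and on the constant.
\end{itemize}

\section{Comparing the two Lelong numbers}\label{sec:main}

\subsection{Preliminaries}
We normalize $\ddc = \frac{\mathrm{i}}{\pi} \partial \bar\partial$. We write $\BD$ for the unit disc and $\BB_r(w)$ for the open ball of center $w$ and radius $r$ in $\BC^{n-1}$. Psh functions and smooth forms on $X$ are, locally, restrictions of such objects under an embedding of $X$ in a Euclidean space. Psh functions are assumed not to be identically $-\infty$ on any open set.

Shrink $X$ so that $g := \log \psi_x$ is smooth on $X \setminus \{x\}$. The current $\ddc \vph$ sends a test form $\eta$ to $\int_{X^{\mathrm{reg}}} \vph \, \ddc \eta$. Its products with $\ddc g$ are the closed positive currents defined inductively by
\begin{equation}\label{eq:def}
    \ddc \vph \wedge (\ddc g)^k = \ddc \big( g \, \ddc \vph \wedge (\ddc g)^{k-1} \big);
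\end{equation}
see \cite{Dem85} and \cite[Ch.~III, \S4]{Dem12}. Away from $x$ these are ordinary products of a current with a smooth form. By definition, $\nu(\vph,x)$ is the mass at $x$ of the measure obtained for $k = n-1$.

\smallskip
We also need Siu's decomposition, which already appears in the statement of Theorem~\ref{thm:A}. Let $u$ be psh near an SNC divisor $\bigcup_i E_i$ in a complex manifold. The Lelong number of $u$ at a point $p$ is the supremum of the $\gamma \geq 0$ with $u \leq \gamma \log|z-p| + O(1)$, and the generic Lelong number $a_i$ is its infimum over $p \in E_i$. Then
\begin{equation}\label{eq:siu}
    \ddc u = \sum_i a_i [E_i] + R,
\end{equation}
where $R$ is a closed positive current with no mass on any $E_i$ (\cite{Siu}, \cite[Ch.~III, \S8]{Dem12}). In particular, suppose that some of the components, indexed by $J$, are given in a chart by $E_i = \{z_i = 0\}$. By the Lelong--Poincar\'e formula, $u - \sum_{i \in J} a_i \log |z_i|$ has positive $\ddc$, so in this chart
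\begin{equation}\label{eq:divide}
    u = \sum_{i \in J} a_i \log |z_i| + u' \qquad \text{with $u'$ psh.}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:C}}
Let $n = \dim Y$. If $n = 1$ the divisor is a single point, so we assume $n \geq 2$. Let $Z \subset Y$ be a compact connected smooth hypersurface, and let $W \Subset Y$ be an open neighborhood of $Z$. Let $\rho$ be the norm of the canonical section of $\CO_Y(Z)$ for a smooth hermitian metric. The tubes
\[
    T_r = \{ y \in W \mid \rho(y) < r \}, \qquad 0 < r \leq 1,
\]
form a basis of neighborhoods of $Z$. The point of the next lemma is that its constant does not depend on $r$.

\begin{lem}\label{lem:tube}
Let $U$ be an open set meeting $Z$. There is $c \in (0,1)$ such that for all $r \in (0,1]$, all $b \geq 0$ and all psh functions $v \leq 0$ on $T_r$,
\[
    v \leq -b \ \text{ on } U \cap T_r \quad \Longrightarrow \quad v \leq -cb \ \text{ on } T_{cr}.
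\]
\end{lem}

\begin{proof}
Call $p \in Z$ \emph{good} if there are an open neighborhood $V$ of $p$ in $Y$ and $c \in (0,1)$ such that $v \leq -cb$ on $V \cap T_{cr}$ for all $(r,b,v)$ satisfying the hypotheses. This property persists when $c$ decreases. The good points form an open subset of $Z$ containing $U \cap Z$. We show that this subset is closed.

Let $p$ be a limit of good points. Take a chart $(t,w) \in \BD \times \BB_3(0)$ in $W$, centered at $p$, in which $Z = \{t = 0\}$ and $K^{-1}|t| \leq \rho \leq K|t|$ for some $K \geq 1$. There is a good point in $\{0\} \times \BB_1(0)$. Hence there are $c, \delta \in (0,1)$ and a ball $B \subset \BB_1(0)$ of radius $\delta$, all independent of $(r,b,v)$, such that
\[
    v \leq -cb \quad \text{on } (\{|t| < \delta\} \times B) \cap T_{cr}.
\]
Let $(t,w) \in T_{cr/K^2}$ with $|t| < \delta$ and $|w| < 1$. The whole slice $\{t\} \times \BB_3(0)$ then lies in $T_{cr}$. So $v(t,\cdot)$ is at most $0$ on $\BB_3(0)$ and at most $-cb$ on $B$. Since $B \subset \BB_2(w) \subset \BB_3(0)$, the sub-mean value inequality on $\BB_2(w)$ gives
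\[
    v(t,w) \leq -(\delta/2)^{2n-2} \, c b.
\]
Thus $p$ is good, with constant $c \min\{K^{-2}, (\delta/2)^{2n-2}\}$.

As $Z$ is connected, all its points are good. Cover $Z$ by finitely many of the sets $V$. Take $c$ smaller than their constants, and so small that these sets cover $T_c$. Since $T_{cr} \subset T_c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Any two components are joined by a chain of components in which consecutive ones meet. It therefore suffices to treat two distinct components $E_i$, $E_j$ which meet.

Around a common point, take coordinates defined near the closed unit polydisc $P$, with $E_i = \{z_1 = 0\}$ and $E_j = \{z_2 = 0\}$. Put $Z = E_i$, choose $W \supset Z \cup P$, and choose the metric so that $\rho = |z_1|$ on $P$. Let $U$ be the set of interior points of $P$ with $\log|z_2| < -1$, and let $c$ be given by Lemma~\ref{lem:tube}. None of these choices involves $u$.

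Given $u$, take $r_0 \in (0,1]$ such that $u$ is defined and bounded above on $T_{r_0}$. For $r \leq r_0$ put $M(r) = \sup_{T_r} u$. If $z \in P \cap T_r$, the closed disc $\{(z_1, \zeta, z_3, \dots, z_n) \mid |\zeta| \leq 1\}$ lies in $T_r$. By \eqref{eq:divide} we have $u = a_j \log|z_2| + u'$ with $u'$ psh, and $u' = u \leq M(r)$ on the boundary of this disc. The maximum principle gives
\[
    u \leq M(r) + a_j \log |z_2| \quad \text{on } P \cap T_r.
\]
Hence Lemma~\ref{lem:tube} applies to $v = u - M(r)$ and $b = a_j$, and yields
\[
    M(cr) \leq M(r) - c a_j \qquad (0 < r \leq r_0).
\]
Put $\gamma = c a_j / \log(1/c)$. By induction, $M(c^k r_0) \leq M(r_0) + \gamma \log c^k$ for all $k \geq 0$. Using this where $c^{k+1} r_0 \leq \rho < c^k r_0$, and letting $k \to \infty$ on $E_i$, we get
\[
    u \leq M(r_0) + \gamma \log \frac{\rho}{c r_0} \quad \text{on } T_{r_0}.
\]
So the Lelong number of $u$ is at least $\gamma$ at every point of $E_i$. This means $a_i \geq \gamma$, that is, $a_j \leq c^{-1} \log(1/c) \, a_i$.
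\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Put $u = \vph \circ \pi$. Near a point of $\pi^{-1}(x)$, choose coordinates in which the components through this point are $E_i = \{z_i = 0\}$, $i \in J$. Then $f_k \circ \pi = h_k \prod_{i \in J} z_i^{m_i}$, where the holomorphic functions $h_k$ have no common zero, so
\begin{equation}\label{eq:g}
    g \circ \pi = \sum_{i \in J} m_i \log |z_i| + \tfrac12 \log \sum_k |h_k|^2.
\end{equation}
Thus $\ddc (g \circ \pi) = [E] + \theta$, where $\theta$ is a smooth closed semipositive form representing $c_1(\CO_\wX(-E))$. Set
\[
    e_i := (E_i \cdot (-E)^{n-1}) = \int_{E_i} \theta^{n-1} \geq 0.
\]

\begin{proof}[Proof of the formula \eqref{eq:formula}]
Let $0 \leq \chi \leq 1$ be a smooth function with compact support in the domain of $\vph$, equal to $1$ near $x$. Since $\ddc \chi$ vanishes near $x$, the form $\eta = g \, \ddc \chi \wedge (\ddc g)^{n-2}$ is a smooth test form supported away from $x$. If $n = 1$, take $\eta = \chi$ instead. In both cases $\ddc \eta = \ddc \chi \wedge (\ddc g)^{n-1}$, and
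\begin{align*}
    \int_X \chi \, \ddc \vph \wedge (\ddc g)^{n-1}
    &= \langle \ddc \vph, \eta \rangle
    = \int_{X^{\mathrm{reg}}} \vph \, \ddc \chi \wedge (\ddc g)^{n-1} \\
    &= \int_{\wX} u \, \ddc (\chi \circ \pi) \wedge \theta^{n-1}
    = \int_{\wX} (\chi \circ \pi) \, \ddc u \wedge \theta^{n-1}.
\end{align*}
The first two equalities are \eqref{eq:def} and the definition of $\ddc \vph$. The third is a change of variables: $\pi$ is biholomorphic outside sets of measure zero, and $\pi^* \ddc g = \theta$ off $\pi^{-1}(x)$. The fourth holds because $\theta$ is smooth and closed.

Now let the support of $\chi$ shrink to $x$. The left-hand side tends to $\nu(\vph,x)$. The right-hand side tends to the mass of $\ddc u \wedge \theta^{n-1}$ on $\pi^{-1}(x) = \bigcup_i E_i$. By \eqref{eq:siu}, this mass is $\sum_i a_i e_i = (D \cdot (-E)^{n-1})$.
\end{proof}

\begin{proof}[Proof of the inequality \eqref{eq:comparison}]
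We first check that $\pi^{-1}(x)$ is connected. Since $X$ is locally irreducible, a connected open neighborhood $\Omega$ of $x$ stays connected when a nowhere dense analytic subset is removed \cite[Ch.~9, \S1]{GR}. So $\pi^{-1}(\Omega)$ has a dense connected subset, and is connected. As $\pi$ is proper, these sets form a basis of neighborhoods of the compact set $\pi^{-1}(x)$, which is therefore connected. Let $A$ be the constant that Proposition~\ref{prop:C} attaches to it.

Put $\mu = \min_i (a_i/m_i)$. By \eqref{eq:divide} and \eqref{eq:g}, near each point of $\pi^{-1}(x)$ we have
\[
    u \leq \sum_{i \in J} a_i \log|z_i| + O(1) \leq \mu \, g \circ \pi + O(1).
\]
Since $\pi$ is proper and surjective, $\vph \leq \mu g + O(1)$ near $x$, so $\mu \leq s(\vph,x)$. With $m = \max_i m_i$, it follows that $\min_i a_i \leq m \, s(\vph,x)$. Hence, by \eqref{eq:formula} and Proposition~\ref{prop:C},
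\[
    \nu(\vph,x) = \sum_j a_j e_j \leq A \Big( \sum_j e_j \Big) \min_i a_i \leq A m \Big( \sum_j e_j \Big) s(\vph,x).
\]
As $\mult(X,x) \geq 1$, we may take $C_x = \max\{1, A m \sum_j e_j\}$.
\end{proof}

\begin{rmk}\label{rmk:easy}
As noted in \cite{Pan}, \eqref{eq:formula} also recovers \eqref{eq:easy}. If $\vph \leq \gamma g + O(1)$, then $a_i \geq \gamma m_i$ for all $i$ by \eqref{eq:g}. Applying \eqref{eq:formula} to $\vph$ and to $g$ gives $\nu(\vph,x) \geq \gamma \sum_i m_i e_i = \gamma \, \nu(g,x)$. Finally, $\nu(g,x) = \mult(X,x)$ by Thie's theorem \cite{Thie}.
\end{rmk}

\section{Final remarks}\label{sec:rmk}

\begin{rmk}
Local irreducibility served only to make $\pi^{-1}(x)$ connected, so \eqref{eq:formula} holds on every reduced space of pure dimension. The inequality \eqref{eq:comparison} does not. On $X = \{zw = 0\} \subset \BC^2$, the function $\log(|z|^k + |w|)$, $k \geq 1$, has slope $1$ and Demailly--Lelong number $k+1$ at the origin.
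\end{rmk}

\begin{rmk}
Our constant $A$ comes from a finite atlas along the divisor, and we make no claim that it is sharp. The method of \cite{BBEGZ, Pan} needs more input, but it gives linear inequalities between the $a_i$ whose coefficients are intersection numbers. Theorem~\ref{thm:A} does not require these inequalities; they are used in \cite[Sec.~2]{Pan} to find the best constants for two-dimensional ADE singularities.
\end{rmk}

\end{document}
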